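\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}

\title{An Elementary Proof for Clustering without Over-Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\alpha$-capped $k$-center clustering, the points are colored and no color may make up more than an $\alpha$ fraction of a cluster. Ahmadian, Epasto, Kumar, and Mahdian gave a $3$-approximation that exceeds the cap by at most two points. When $1/\alpha$ is an integer, it exceeds the cap by at most one point and by at most a factor of two. Their proof, like the later ones, solves a linear program and rounds the solution.

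We prove the whole theorem from first principles, using neither linear programming nor network flows. The points are assigned greedily many times over, and the resulting assignments are halved repeatedly until each point has one left. The first step is analyzed by expanding a square. The second uses only that a union of two matchings is bipartite.
\end{abstract}

\section{Introduction}

A clustering of people or documents is often useful only if no single group dominates a cluster. Ahmadian et al.~\cite{AEKM} modeled this by coloring the points and capping the share of each color in each cluster at $\alpha$. Their main result is a bicriteria approximation for the $k$-center objective: the radius is at most three times the optimum, and the caps hold up to a small additive error.

Once the centers are chosen, two difficulties remain. The cap on a color depends on the size of its cluster, which is not known in advance, and a point cannot be divided between clusters. The known proofs pass the first difficulty to a polynomial-time linear programming (LP) algorithm. They pass the second to the theory of integral flows or to iterative rounding. We show that each can be settled directly in a paragraph.

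\para{Our contributions}
We give a self-contained proof of the main theorem of~\cite{AEKM}, including both of its refinements for integral $1/\alpha$. After the standard choice of centers, it has two steps.
\begin{itemize}
\item \emph{Greedy repetition.} We assign all the points $N$ times, each time steering them away from the over-representation accumulated so far. The total over-representation grows only like $\sqrt N$, so for a polynomially large $N$ it amounts to fewer than $N$ bad choices.
\item \emph{Halving.} We split the choices evenly in two and keep the half with fewer bad ones. After $\log_2 N$ splits, each point has one choice left and no bad choice survives.
\end{itemize}
The first step is crude, but the second erases its error completely. This is why no exact fractional solution is needed, even for the sharp additive bound of one. The gain is in the proof and not in the running time, which is a large polynomial.

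\para{Related work}
Clustering with color constraints goes back to Chierichetti et al.~\cite{CKLV}. The proof in~\cite{AEKM} solves an LP with facility and assignment variables, reroutes its solution to well-separated centers, and rounds it by a flow with lower bounds. Bercea et al.~\cite{Bercea} independently used an LP and a flow for more general constraints. Bera et al.~\cite{Bera} fix the centers first, solve an LP for the assignment alone, and round it iteratively. Harb and Lam~\cite{HL} showed that this order of steps also gives the factor $3$.

The simplest earlier route that we know to the additive bounds combines the centers and LP of~\cite{HL} with the flow rounding of~\cite{AEKM,Bercea}. It is short only because it invokes two substantial algorithms, one for linear programs and one for integral flows with lower bounds. Recent work on related problems relies on the same two tools~\cite{CMSD,FHHS}. Lemmas~\ref{lem:greedy} and~\ref{lem:half} below replace them, and invoke nothing.

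Our ingredients have well-known sources. Lemma~\ref{lem:centers} is the threshold argument of Hochbaum and Shmoys~\cite{HS}, combined with the merging of optimal clusters used in~\cite{AEKM,Bera,HL}. Lemma~\ref{lem:greedy} is Blackwell's approachability argument~\cite{Blackwell} for the negative orthant, familiar from regret matching~\cite{HM}. Price updates of this general kind are a standard substitute for an LP solver~\cite{PST}. Even splitting is Gabow's Euler partition technique~\cite{Gabow}, and keeping the half with fewer bad elements is Alon's device for finding a perfect matching in a regular bipartite multigraph~\cite{Alon}. The bounds that we preserve are floors and ceilings as in~\cite{AEKM,Bercea}. What we add is the combination, in which Alon's device removes the error left by Blackwell's argument. We have not seen it used for clustering before.

\para{Outline of the paper}
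Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} states the theorem and contains its entire proof. Section~\ref{sec:concl} notes what remains open.

\section{Model and Preliminaries}\label{sec:prelim}

An instance consists of a set $D$ of $n$ \emph{clients} with a metric $d$, a color $\chi(j)$ for each client $j$, a positive integer $k$, and a rational $\alpha\in(0,1]$. We consider only colors that occur, so there are at most $n$ of them.

A \emph{solution} is a set $F'\subseteq D$ of at most $k$ \emph{facilities} together with an assignment $\sigma:D\to F'$. Its \emph{cost} is $\max_j d(j,\sigma(j))$. The \emph{cluster} of a facility $i$ is $\sigma^{-1}(i)$. We write $n_i(\sigma)$ for its size and $n_{ic}(\sigma)$ for the number of its clients of color $c$, omitting $\sigma$ when it is clear. The assignment is \emph{capped} if $n_{ic}\le\alpha n_i$ for all $i$ and $c$.

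We assume that a capped solution exists, and let $\lambda^*$ be the least cost of one. A nonempty capped cluster has at least $1/\alpha$ clients, so $\alpha\ge 1/n$. Throughout, $\|\cdot\|$ is the Euclidean norm, and $x^+=\max(x,0)$ is applied to vectors coordinatewise.

\section{A combinatorial algorithm}\label{sec:alg}

\subsection{Outline}

Our goal is the following result, which is Theorem~3.1 of~\cite{AEKM}.

\begin{theorem}\label{thm:main}
A deterministic polynomial-time algorithm finds a solution of cost at most $3\lambda^*$ in which
\[
n_{ic}\le \alpha n_i+2
\]
for every facility $i$ and color $c$. If $1/\alpha$ is an integer, then the solution also satisfies $n_{ic}\le\alpha n_i+1$ and $n_{ic}\le 2\alpha n_i$.
\end{theorem}

The optimum $\lambda^*$ is one of the at most $n^2$ distances between clients. We try each such distance $\lambda$ in increasing order. For each, the procedure below outputs an assignment of cost at most $3\lambda$. We stop at the first output that has at most $k$ facilities and satisfies the inequalities of the theorem. It suffices to show that the trial $\lambda=\lambda^*$ succeeds, so \emph{the analysis assumes $\lambda=\lambda^*$}.

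\subsection{Opening facilities}

Let $F'\subseteq D$ be a maximal set of clients with pairwise distances greater than $2\lambda$. By maximality, every client is within $2\lambda$ of $F'$. A client in $F'$ is \emph{allowed} to use only itself as its facility. Any other client is allowed to use every facility of $F'$ within distance $3\lambda$. An assignment is \emph{admissible} if every client uses an allowed facility.

\begin{lemma}\label{lem:centers}
We have $|F'|\le k$, and some admissible assignment $\sigma^\circ$ is capped.
\end{lemma}

\begin{proof}
An optimal cluster has diameter at most $2\lambda$, so it contains at most one point of $F'$. Hence $|F'|\le k$. If an optimal cluster contains a point of $F'$, send the whole cluster to that point. Otherwise, send it to a point of $F'$ within $2\lambda$ of its center. This assignment is admissible by the triangle inequality. It is capped because a disjoint union of capped clusters is capped.
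\end{proof}

\subsection{Issuing tickets}\label{sec:issue}

The \emph{excess} of an assignment $\sigma$ is the vector $v(\sigma)$ with coordinates
\[
v_{ic}(\sigma)=n_{ic}(\sigma)-\alpha n_i(\sigma).
\]
It has at most $n^2$ coordinates, each in $[-n,n]$, so $\|v(\sigma)\|^2\le n^4$.

Let $N$ be the least power of two greater than $n^6$. We build admissible assignments $\sigma_1,\dots,\sigma_N$ in $N$ rounds. The \emph{prices} after round $r$ are
\[
p^r=\bigl(v(\sigma_1)+\dots+v(\sigma_r)\bigr)^+,\qquad p^0=0.
\]
In round $r$, with $p=p^{r-1}$, each client $j$ takes as $\sigma_r(j)$ an allowed facility $i$ that minimizes
\begin{equation}\label{eq:price}
p_{i,\chi(j)}-\alpha\sum_c p_{ic}.
\end{equation}
We record this choice on a \emph{ticket} of color $\chi(j)$, which belongs to client $j$ and is placed at facility $i$.

After the last round, let $B_i$ be the number of tickets at $i$, and let $T_{ic}$ be the number of those with color $c$. Then $p^N_{ic}=(T_{ic}-\alpha B_i)^+$.

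\begin{lemma}\label{lem:greedy}
$\|p^N\|<N/n$.
\end{lemma}

\begin{proof}
Fix $r$, and put $p=p^{r-1}$ and $v=v(\sigma_r)$. For any assignment $\sigma$, the inner product $\langle p,v(\sigma)\rangle$ is the sum over all clients $j$ of~\eqref{eq:price} with $i=\sigma(j)$. So $\sigma_r$ minimizes it among admissible assignments. Since $p\ge0$ and $v(\sigma^\circ)\le0$, we get $\langle p,v\rangle\le\langle p,v(\sigma^\circ)\rangle\le0$. Applying $(a+b)^+\le|a^++b|$ in each coordinate gives
\[
\|p^r\|^2\le\|p+v\|^2=\|p\|^2+2\langle p,v\rangle+\|v\|^2\le\|p^{r-1}\|^2+n^4.
\]
Hence $\|p^N\|\le n^2\sqrt N$, which is less than $N/n$ because $N>n^6$.
\end{proof}

\subsection{Halving the tickets}\label{sec:half}

Fix the integers $\ell_i=\lfloor B_i/N\rfloor$ and $u_i=\lceil\alpha B_i/N\rceil$. Whenever $T_{ic}>u_iN$, erase the color from $T_{ic}-u_iN$ of the color-$c$ tickets at $i$. We call these tickets \emph{blank}; they keep their client and their facility. Since $u_iN\ge\alpha B_i$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:greedy} bound the number of blank tickets by
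\[
\sum_{i,c}p^N_{ic}\le n\|p^N\|<N.
\]

Call a set of tickets \emph{$M$-good} if
\begin{itemize}
\item[(a)] each client has exactly $M$ tickets;
\item[(b)] each facility $i$ has at least $\ell_iM$ tickets, counting blank ones;
\item[(c)] each facility $i$ has at most $u_iM$ tickets of any one color; and
\item[(d)] fewer than $M$ tickets are blank.
\end{itemize}
The set of all tickets is $N$-good.

To \emph{halve} a set in which each client has an even number of tickets, form two matchings on it. For the first, pair up the tickets of each client. For the second, at each facility, pair tickets of equal color as long as possible, and then pair the remaining tickets there, leaving at most one unpaired. In the union of two matchings every cycle alternates between them, so the union is bipartite. Split the tickets into two sides so that every pair is separated. Keep the side with fewer blank tickets, breaking a tie arbitrarily.

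\begin{lemma}\label{lem:half}
If $M$ is even, then halving an $M$-good set gives an $(M/2)$-good set.
\end{lemma}

\begin{proof}
The kept side has exactly one ticket from each pair, so the first matching gives (a). Of the $b$ tickets at a facility $i$, it has at least $\lfloor b/2\rfloor$. Of the $a$ tickets of a given color at $i$, it has at most $\lceil a/2\rceil$, because all but at most one of them are paired with each other. Since $\ell_iM$ and $u_iM$ are even, (b) and (c) follow. Finally, it has at most half of the blank tickets, which gives (d).
\end{proof}

Algorithm~\ref{alg:main} collects the steps. For any $\lambda$, it takes $O(n^2N)=O(n^8)$ arithmetic operations on numbers of polynomial length, and it outputs an admissible assignment.

\begin{algorithm}[ht]
\caption{Capped-$k$-center$(D,d,\chi,\alpha,\lambda)$.}\label{alg:main}
\begin{algorithmic}[1]
\State $F'\gets$ a maximal set of clients with pairwise distances greater than $2\lambda$
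\For{$r=1,\dots,N$}
  \State give each client a ticket at an allowed facility minimizing~\eqref{eq:price}, then update the prices
\EndFor
\State make $(T_{ic}-u_iN)^+$ of the color-$c$ tickets at $i$ blank, for all $i$ and $c$
\State halve the set of tickets $\log_2N$ times
\State $\sigma(j)\gets$ the facility of the one remaining ticket of $j$, for all $j\in D$
\State \Return $(F',\sigma)$
\end{algorithmic}
\end{algorithm}

\subsection{Bounding the violation}

By Lemma~\ref{lem:half}, the final set of tickets is $1$-good. In particular it contains no blank ticket, so the output $\sigma$ satisfies $n_i\ge\ell_i$ and $n_{ic}\le u_i$.

\begin{lemma}\label{lem:add}
For all $i$ and $c$ we have $n_{ic}<\alpha n_i+2$. If $1/\alpha$ is an integer, then $n_{ic}\le\alpha n_i+1$.
\end{lemma}

\begin{proof}
We have
\[
n_{ic}\le u_i<\alpha B_i/N+1<\alpha(n_i+1)+1\le\alpha n_i+2.
\]
If $\alpha=1/m$ for an integer $m$, this gives $mn_{ic}<n_i+m+1$, and hence $mn_{ic}\le n_i+m$.
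\end{proof}

\begin{corollary}\label{cor:mult}
If $\alpha=1/m$ for an integer $m$, then $n_{ic}\le2\alpha n_i$ for all $i$ and $c$.
\end{corollary}

\begin{proof}
All $N$ tickets of client $i$ were placed at facility $i$. By Lemma~\ref{lem:greedy} and $1/n\le\alpha$,
\[
N\le T_{i,\chi(i)}\le\alpha B_i+\|p^N\|<\alpha B_i+\alpha N.
\]
Thus $n_i\ge\ell_i\ge m-1$. Also $n_i\ge1$, since $\sigma(i)=i$. Adding these two bounds shows that $z=\alpha n_i$ is at least $1/2$. Lemma~\ref{lem:add} now gives $n_{ic}\le\lfloor z\rfloor+1\le2z$.
\end{proof}

By Lemma~\ref{lem:centers}, Lemma~\ref{lem:add}, and Corollary~\ref{cor:mult}, the trial $\lambda=\lambda^*$ succeeds. This proves Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:concl}

The guarantees of~\cite{AEKM} for capped $k$-center follow from a greedy rule and repeated pairing. Ahmadian et al.\ asked for a combinatorial algorithm for general $\alpha$ that scales to large inputs. Ours is combinatorial, but with about $n^6$ rounds it does not scale, so that part of their question is not settled here. The rounds serve only to produce $N$ tickets per client whose positive excesses sum to less than $N$. Any faster way of reaching this modest accuracy could be used with the same halving step to obtain the additive bounds.

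\begin{thebibliography}{99}

\bibitem{AEKM} S.~Ahmadian, A.~Epasto, R.~Kumar, and M.~Mahdian. Clustering without over-representation. In \emph{KDD}, 2019. arXiv:1905.12753.

\bibitem{Alon} N.~Alon. A simple algorithm for edge-coloring bipartite multigraphs. \emph{Information Processing Letters}, 85(6):301--302, 2003.

\bibitem{Bera} S.~K. Bera, D.~Chakrabarty, N.~J. Flores, and M.~Negahbani. Fair algorithms for clustering. In \emph{NeurIPS}, 2019. arXiv:1901.02393.

\bibitem{Bercea} I.~O. Bercea, M.~Gro{\ss}, S.~Khuller, A.~Kumar, C.~R\"osner, D.~R. Schmidt, and M.~Schmidt. On the cost of essentially fair clusterings. In \emph{APPROX}, 2019. arXiv:1811.10319.

\bibitem{Blackwell} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6(1):1--8, 1956.

\bibitem{CMSD} K.~Cheng, G.~Mo, S.~Song, and H.~Ding. A $(3+\epsilon)$-approximation for fair $k$-means and a matching lower bound. arXiv:2609.07974, 2026.

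\bibitem{CKLV} F.~Chierichetti, R.~Kumar, S.~Lattanzi, and S.~Vassilvitskii. Fair clustering through fairlets. In \emph{NIPS}, 2017.

\bibitem{FHHS} N.~Funk, A.~Hennes, J.~Hillebrand, and S.~Sturm. Constant-factor approximations for doubly constrained fair $k$-center, $k$-median and $k$-means. In \emph{SWAT}, 2026. arXiv:2604.16061.

\bibitem{Gabow} H.~N. Gabow. Using Euler partitions to edge color bipartite multigraphs. \emph{International Journal of Computer and Information Sciences}, 5(4):345--355, 1976.

\bibitem{HL} E.~Harb and H.~S. Lam. KFC: A scalable approximation algorithm for $k$-center fair clustering. In \emph{NeurIPS}, 2020. arXiv:2010.13949.

\bibitem{HM} S.~Hart and A.~Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 68(5):1127--1150, 2000.

\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{Journal of the ACM}, 33(3):533--550, 1986.

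\bibitem{PST} S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Mathematics of Operations Research}, 20(2):257--301, 1995.

\end{thebibliography}

\end{document}
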